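\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\dd}{{\textup d}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\PPPP}{{\mathfrak P}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Uniform exponential mixing for the Burgers equation]{Exponential mixing, uniform in the viscosity, for the Burgers equation with a degenerate stochastic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

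\begin{document}
\begin{abstract}
We study the Burgers equation on an interval, driven by a bounded deterministic force and a finite-dimensional white noise. We find a necessary and sufficient condition on the noise for mixing to be exponential, uniformly in the viscosity, for every deterministic force. A single localised mode of constant sign satisfies it. The method also gives uniform exponential mixing on the circle. The proof combines the Cole--Hopf transformation with a variational controllability property.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the rate of mixing, and its dependence on the viscosity $\nu>0$, for the problem
\begin{align}
\p_tu-\nu\p_x^2u+u\p_xu&=h(x)+\sum_{j=1}^n\dot\beta_j(t)e_j(x),\quad x\in I=(0,\pi),\label{eq}\\
u(t,0)=u(t,\pi)&=0.\label{bc}
\end{align}
Here $h\in L^\infty(I)$, and $\beta=(\beta_1,\dots,\beta_n)$ is a standard Brownian motion. We always assume that $e=(e_1,\dots,e_n)$ is not identically zero and that, for some $0\le a<b\le\pi$, it is $C^2$ on~$[a,b]$ and vanishes outside~$(a,b)$. The model example is
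\begin{equation}\label{model}
e_1(x)=c_1\sin\Bigl(\pi\frac{x-a}{b-a}\Bigr),\quad
e_2(x)=c_2\sin\Bigl(2\pi\frac{x-a}{b-a}\Bigr),\quad x\in[a,b].
\end{equation}
For this noise with $c_1c_2\ne0$, Shirikyan~\cite{Shi} proved that there is a unique stationary measure and that it attracts all initial laws uniformly. He asked for the rate of convergence.

We show that the convergence is exponential, with an exponent that \emph{does not depend on~$\nu$}. In the $L^2$ setting, the constant in front of the exponential does not depend on~$\nu$ either. We also determine exactly which noises have this property for all~$h$. In the case of~\eqref{model}, the answer is $c_1\ne0$: the first mode is enough, whereas the second one alone gives, for $h=0$, a uniform rate that is at best polynomial. The statements are in Section~\ref{s2.1}.

Let us compare this with earlier work. For fixed~$\nu$, exponential convergence on the circle goes back to Sinai~\cite{Sin}; see also~\cite{DS23}. Under the Dirichlet condition, Djurdjevac and Rosati~\cite{DR} proved exponential synchronisation with no non-degeneracy assumption on the noise. Their mechanism is viscous dissipation at the boundary and, as they point out, it gives no uniformity in~$\nu$. On the circle with $h=0$, Boritchev~\cite{Bor13} found a rate that is uniform in~$\nu$ but slower than exponential. For $\nu=0$ and a non-degenerate space-periodic noise, exponential convergence is due to Boritchev~\cite{Bor18} and Iturriaga--Khanin--Zhang~\cite{IKZ}; it rests on the hyperbolicity of minimisers, first proved in~\cite{EKMS}. That the exponential bound should hold uniformly in~$\nu$ is the part of a conjecture of Gomes--Iturriaga--Khanin--Padilla~\cite[Section~4]{GIKP} left open in~\cite{Bor18}. Khanin--Zhang--Zhang~\cite{KZZ} obtained such a bound for a non-random forcing. We know of no earlier one for a random forcing, under either boundary condition. Theorem~\ref{t3} below proves it on the circle, for white forcing and zero mean velocity. Our arguments do not apply in higher dimensions.

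The closest idea in the literature is that of Boritchev and Khanin~\cite{BK}. For $\nu=0$, they halve the diameter of the set reached by minimisers by forcing all minimisers through one of several disjoint arcs. We apply this idea to the oscillation of the difference between two potentials, a quantity that makes sense for every~$\nu$.

\subsection*{Notation}
We write $H=L^2(I)$ and $V=H_0^1(I)$, with the norms $\|u\|$ and $\|u\|_V=\|\p_xu\|$. For a separable Banach space~$X$, the set~$\PP(X)$ of Borel probability measures carries the Kantorovich--Wasserstein distance
$$
\|\lambda-\lambda'\|_{L(X)}^*=\sup\bigl\{|\langle f,\lambda\rangle-\langle f,\lambda'\rangle|:\ \sup\nolimits_X|f|+\operatorname{Lip}(f)\le1\bigr\}.
$$
We set $\osc_J\psi=\sup_J\psi-\inf_J\psi$ and omit~$J$ when it is the whole domain. The H\"older seminorm of order~$\frac14$ on~$[s,t]$ is denoted by~$[\zeta]_{s,t}$. The space~$\mathcal C_0$ consists of the continuous functions $\zeta:[0,1]\to\R^n$ with $\zeta(0)=0$. Constants denoted by~$C$ may change from line to line and never depend on~$\nu$.

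\section{Main results}
\subsection{The results}\label{s2.1}
Problem \eqref{eq}, \eqref{bc} defines a Feller Markov process in~$H$. Let~$\PPPP_t^*$ be its semigroup on~$\PP(H)$. We denote by $u,u'$ the solutions with initial states $u_0,u_0'$ and the same noise.

Set $F(x)=\int_0^xe(y)\,\dd y$. A \emph{path} is a function $\gamma\in H^1(0,T)$ with range in~$\bar I$. Its \emph{action} for a continuous control $\zeta:[0,T]\to\R^n$ is
\begin{equation}\label{action}
A_\zeta(\gamma)=\int_0^T\Bigl(\tfrac12\dot\gamma^2-\zeta\cdot e(\gamma)\,\dot\gamma\Bigr)\dd t+\zeta(T)\cdot F(\gamma(T))-\zeta(0)\cdot F(\gamma(0)).
\end{equation}
For smooth~$\zeta$, this equals $\int_0^T(\frac12\dot\gamma^2+\dot\zeta\cdot F(\gamma))\,\dd t$. The action depends only on the increments of~$\zeta$, and it is coercive and weakly lower semicontinuous on~$H^1$. It is preserved by the time reversal $(\zeta,\gamma)\mapsto(-\zeta(T-\cdot),\gamma(T-\cdot))$, and it is multiplied by~$N$ under the scaling $(\zeta,\gamma)\mapsto(N\zeta(N\cdot),\gamma(N\cdot))$. By a \emph{minimiser} we mean a path of least action, both end-points being free.

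\begin{description}
\item[Crossing condition] There are $\zeta\in\mathcal C_0$ and $c\in I$ such that $\gamma(0)<c<\gamma(1)$ for every minimiser~$\gamma$ of~$A_\zeta$.
\end{description}
This condition involves neither~$\nu$ nor~$h$.

\begin{theorem}\label{t1}
Under the crossing condition, there are $C,\kappa>0$, depending only on~$e$ and~$\|h\|_{L^\infty}$, such that for all $\nu>0$ and $t\ge1$
\begin{equation}\label{sync}
\begin{aligned}
\E\sup_{u_0,u_0'\in H}\|u(t)-u'(t)\|&\le Ce^{-\kappa t},\\
\E\sup_{u_0,u_0'\in H}\|u(t)-u'(t)\|_V&\le C(1+\nu^{-3})e^{-\kappa t}.
\end{aligned}
\end{equation}
There is a unique stationary measure~$\mu_\nu$. It is concentrated on~$V$ and, for all $\lambda\in\PP(H)$ and $t\ge1$,
\begin{equation}\label{mix}
\|\PPPP_t^*\lambda-\mu_\nu\|_{L(H)}^*\le Ce^{-\kappa t},\qquad
\|\PPPP_t^*\lambda-\mu_\nu\|_{L(V)}^*\le C(1+\nu^{-3})e^{-\kappa t}.
\end{equation}
\end{theorem}

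We have not tried to optimise the power~$\nu^{-3}$. Without the crossing condition, our proof still gives these conclusions with constants depending on~$\nu$, in agreement with~\cite{DR}. For any noise we can therefore define the non-increasing function
$$
\alpha_0(t)=\liminf_{\nu\to0^+}\ \sup_{\lambda\in\PP(H)}\|\PPPP_t^*\lambda-\mu_\nu\|_{L(H)}^*.
$$
The next theorem shows that neither the type of decay nor the hypothesis in Theorem~\ref{t1} can be improved.

\begin{theorem}\label{t2}
Let $h=0$. There is $K>0$ such that, for $t\ge1$,
\begin{itemize}
\item[(a)] $\alpha_0(t)\ge e^{-Kt}$;
\item[(b)] $\alpha_0(t)\ge K^{-1}t^{-K}$ if the crossing condition fails.
\end{itemize}
\end{theorem}

Thus the following are equivalent: the crossing condition; exponential mixing uniform in~$\nu$ for every~$h$; a uniform rate faster than all powers of~$t$ for $h=0$.

We now give explicit criteria. Let $\xi\in\R^n$ be such that $f=\xi\cdot F$ is not constant. A \emph{passage} for~$f$ is an affine path on~$[0,1]$ that goes from a point of global minimum of~$f$ to a point of global maximum and is the shortest possible.

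\begin{proposition}\label{p-ex}
\textup{(i)} The crossing condition holds if, for some such~$f$, distinct passages~$\gamma$ give distinct functions $F\circ\gamma$. In particular, it holds if the span of the~$e_j$ contains a non-zero function of constant sign, or a function whose primitive attains its minimum and its maximum at one point each.

\textup{(ii)} For the noise~\eqref{model}, it holds if and only if $c_1\ne0$.

\textup{(iii)} If the $e_j$ are finite linear combinations of the functions $\sin kx$, it holds if and only if the integers~$k$ that occur have greatest common divisor~$1$.
\end{proposition}

Finally, we consider the circle $\T=\R/2\pi\Z$.

\begin{theorem}\label{t3}
Consider~\eqref{eq} on~$\T$, with $h,e_j\in C^\infty(\T)$ of zero mean, and assume that $F:\T\to\R^n$ is injective. Then there are $C,\kappa>0$ such that
$$
\E\,\|u(t)-u'(t)\|_{L^p}\le Ce^{-\kappa t/p}\quad\text{for $0<\nu\le1$, $t\ge1$, $1\le p<\infty$}
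$$
and all $u_0,u_0'\in L^2(\T)$ of zero mean. The same bound holds for the distance $\|\cdot\|_{L(L^p)}^*$ between the law of~$u(t)$ and the unique stationary measure on functions of zero mean.
\end{theorem}

\subsection{Scheme of the proof of Theorem~\ref{t1}}
\mbox{}

{\it Step~1. Dissipation.} After unit time, all solutions obey an $L^\infty$ bound independent of~$\nu$. By the comparison principle, it is then enough to consider one ordered pair $u\ge u'$. The primitive~$\psi$ of $u-u'$ is monotone, and $\osc\psi=\|u-u'\|_{L^1}$.

\smallskip
{\it Step~2. Squeezing.} The Cole--Hopf formula represents $\psi(1,x)$ as an average of~$\psi(0,\cdot)$. For small~$\nu$, the crossing condition provides an open set of controls for which half of the averaging measure lies to the left of~$c$, whatever~$x$ is. Time reversal provides another one for the right of~$c$. One of the two sides carries at most half of~$\osc\psi(0)$, and the corresponding controls multiply the oscillation by at most~$\frac34$. For the remaining~$\nu$, we use the loss of mass at the boundary.

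\smallskip
{\it Step~3. Recurrence.} The $L^1$ distance never grows, and the noise enters the appropriate open set with a conditional probability bounded below. Hence the mean distance decays exponentially.

\smallskip
{\it Step~4. Regularisation.} Energy estimates lead from~$L^1$ to~$V$ at the cost of a power of~$\nu$.

\section{Proof of Theorem~\ref{t1}}\label{s3}
\subsection{Dissipation}
Let us replace~$\beta$ by an arbitrary continuous function~$\zeta$. Let $S(t)$ be the semigroup generated by $L=\nu\p_x^2$ with the Dirichlet condition. The solution is $u=z+v$, where
\begin{gather*}
z(t)=S(t)e\cdot(\zeta(t)-\zeta(0))+\int_0^tLS(t-s)e\cdot(\zeta(s)-\zeta(t))\,\dd s,\\
\p_tv-\nu\p_x^2v+\tfrac12\p_x(v+z)^2=h,\qquad v(0)=u_0.
\end{gather*}
The operator~$S(t)$ convolves the odd $2\pi$-periodic extension of a function with a Gaussian, and this extension of~$e$ is Lipschitz. Hence
\begin{equation}\label{heat}
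\|LS(t)e\|_{L^\infty}\le C(\nu/t)^{1/2},\qquad \|LS(t)e\|_{W^{1,\infty}}\le C/t.
\end{equation}
By the first bound, $z\in C([0,T]\times\bar I)$ depends continuously on~$\zeta$. The usual energy method gives a unique $v\in C([0,T],H)\cap L^2(0,T;V)$, which is continuous in $(u_0,\zeta)$. The difference $w=u-u'$ satisfies
\begin{equation}\label{diff}
\p_tw-\nu\p_x^2w+\p_x(\bar uw)=0,\qquad w|_{\p I}=0,\qquad \bar u=\tfrac12(u+u').
\end{equation}
We shall use two standard consequences of~\eqref{diff}: the flow preserves order, and $\|w(t)\|_{L^1}$ does not increase.

The following estimate uses a barrier of the type employed in~\cite{Shi,DS22,DR}.

\begin{lemma}\label{l-diss}
There is $C_1\ge1$ such that, for all $\nu>0$, $u_0\in H$, and $0<t\le1$,
$$
\|z(t)\|_{W^{1,\infty}}+t\,\|u(t)\|_{L^\infty}\le C_1(1+[\zeta]_{0,1}).
$$
\end{lemma}

\begin{proof}
By the second bound in~\eqref{heat}, the functions $|z|$, $|\p_xz|$, and~$|h|$ do not exceed $K=C(1+[\zeta]_{0,1})\ge1$. For $\e\in(0,1)$, let $v_+=8K(x+1)/(t+\e)$. Both $v_+$ and~$\p_xv_+$ are at least~$4K$, so that
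$$
\p_tv_+-\nu\p_x^2v_++(v_++z)\p_x(v_++z)\ge\frac{v_+}{t+\e}\Bigl(\frac{9K}2-1\Bigr)\ge K\ge h.
$$
If $u_0$ is bounded and~$\e$ is small, then $v\le v_+$ on the parabolic boundary, and hence everywhere by the comparison principle. Thus $v\le8K(\pi+1)/t$. The symmetry $u(x)\mapsto-u(\pi-x)$ gives the lower bound, and the case $u_0\in H$ follows by density.
\end{proof}

We set $R_s=C_1(1+[\beta]_{s,s+1})$. These random variables have the same law, with finite moments of all orders, and
\begin{equation}\label{Linf}
\|u(s+t)\|_{L^\infty}\le R_s/t\quad\text{for $s\ge0$, $0<t\le1$}.
\end{equation}

\subsection{Squeezing}
Let $G(x)=\int_0^xh(y)\,\dd y$. For a Lipschitz function~$g$ on~$\bar I$ and a control~$\zeta$ on~$[0,T]$, define
$$
\Phi_\zeta^0g(x)=\min_{\gamma(T)=x}\JJ(\gamma),\qquad
\JJ(\gamma)=g(\gamma(0))+\int_0^TG(\gamma)\,\dd t+A_\zeta(\gamma).
$$
If $\operatorname{Lip}(g)$ and $\sup|\zeta|$ are bounded, then the minimising paths are bounded in~$H^1$. By~\eqref{action}, $\Phi_\zeta^0g(x)$ is then Lipschitz in~$\zeta$, uniformly in~$g$ and~$x$.

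We extend $F,G,g$ to even $2\pi$-periodic functions. Folding the real line onto~$\bar I$ preserves~$\JJ$, so the minimum may also be taken over paths in~$\R$. For smooth~$\zeta$, let
\begin{equation}\label{FK}
\Phi_\zeta^\nu g(x)=-2\nu\log\mathbf E\exp\Bigl\{-\frac1{2\nu}\Bigl(g(X(0))+\int_0^T\bigl(G(X)+\dot\zeta\cdot F(X)\bigr)\dd t\Bigr)\Bigr\}.
\end{equation}
Here $X(t)=x+\sqrt{2\nu}\,B(T-t)$, and~$\mathbf E$ is the expectation over an auxiliary Brownian motion~$B$. By the Cole--Hopf transformation and the Feynman--Kac formula, $\p_x\Phi_\zeta^\nu g=u(T)$, where~$u$ is the solution with $u_0=\p_xg$. The next lemma is proved in Section~\ref{s3.5}.

\begin{lemma}\label{l-visc}
For any $T,M>0$, there are $C,\nu_1>0$ such that
$$
\|\Phi_\zeta^\nu g-\Phi_\zeta^0g\|_{L^\infty}\le C\sqrt\nu
$$
whenever $\nu\le\nu_1$, $\operatorname{Lip}(g)\le M$, and $\zeta$ is smooth with $\sup|\zeta|\le M$.
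\end{lemma}

Call a relatively open interval $J\subsetneq\bar I$ \emph{accessible} if, for some $\zeta_*\in\mathcal C_0$, all minimisers of~$A_{\zeta_*}$ start in~$J$. The crossing condition and time reversal show that $[0,c)$ and $(c,\pi]$ are both accessible.

\begin{proposition}\label{p-sq}
Let $J$ be accessible and let $R>0$. There are $\nu_0>0$ and a non-empty open set $\OO\subset\mathcal C_0$ with the following property. If $\nu\le\nu_0$, $\zeta\in\OO$, and $|u_0|,|u_0'|\le R$, then a primitive~$\psi(t)$ of $u(t)-u'(t)$ satisfies
\begin{equation}\label{sq}
\osc\psi(1)\le\tfrac12\osc\psi(0)+\tfrac12\osc_J\psi(0).
\end{equation}
\end{proposition}

\begin{proof}
Let $m=\min A_{\zeta_*}$ and $\chi(y)=\dist(y,\bar I\setminus J)$. By coercivity and lower semicontinuity, there is $\delta>0$ such that $A_{\zeta_*}(\gamma)\ge m+\delta$ whenever $\chi(\gamma(0))\le\delta$. For $N\ge2$, set $\zeta_N(t)=N\zeta_*(\min\{Nt,1\})$. Then
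$$
A_{\zeta_N}(\gamma)=NA_{\zeta_*}\bigl(\gamma(\cdot/N)\bigr)+\frac12\int_{1/N}^1\dot\gamma^2\,\dd t.
$$
This is at least $N(m+\delta)$ if $\chi(\gamma(0))\le\delta$. On the other hand, every~$x$ is the final point of a path with action at most $Nm+\pi^2$. Fix~$N$ so large that $N\delta\ge\delta+\pi^2+\pi R+\osc G$. Considering separately the paths with $\chi(\gamma(0))\le\delta$ and the others, we obtain
$$
\Phi_{\zeta_N}^0(g+\chi)\ge\Phi_{\zeta_N}^0g+\delta\quad\text{whenever $\operatorname{Lip}(g)\le R$}.
$$
By continuity in~$\zeta$ and Lemma~\ref{l-visc}, there are a ball~$\OO$ around~$\zeta_N$ and $\nu_0>0$ such that, for the same functions~$g$,
\begin{equation}\label{gap}
\Phi_\zeta^\nu(g+\chi)\ge\Phi_\zeta^\nu g+\delta/2\quad\text{for smooth $\zeta\in\OO$ and $\nu\le\nu_0$}.
\end{equation}

Weight the law of~$B$ by the exponential in~\eqref{FK} and normalise it. Let~$Q_{g,x}$ be the resulting law of~$X(0)$, folded onto~$\bar I$. Decreasing~$\nu_0$, we deduce from~\eqref{gap} that
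$$
Q_{g,x}(\bar I\setminus J)\le\bigl\langle e^{-\chi/2\nu},Q_{g,x}\bigr\rangle
=\exp\Bigl(-\frac{\Phi_\zeta^\nu(g+\chi)(x)-\Phi_\zeta^\nu g(x)}{2\nu}\Bigr)\le e^{-\delta/4\nu}\le\frac12.
$$
Let $g_0$ be a primitive of~$u_0'$. The functions $g_\theta=g_0+\theta\psi(0)$, $0\le\theta\le1$, are $R$-Lipschitz. Differentiating~\eqref{FK} in~$\theta$ gives, up to an additive constant,
$$
\psi(1,x)=\Phi_\zeta^\nu g_1(x)-\Phi_\zeta^\nu g_0(x)=\int_0^1\langle\psi(0),Q_{g_\theta,x}\rangle\,\dd\theta.
$$
The right-hand side lies between $\frac12(\min\psi(0)+\inf_J\psi(0))$ and $\frac12(\max\psi(0)+\sup_J\psi(0))$. This proves~\eqref{sq} for smooth $\zeta\in\OO$, and hence for all $\zeta\in\OO$ by continuity.
\end{proof}

For the other values of~$\nu$, we use a simple form of the boundary dissipation of~\cite{DR}.

\begin{lemma}\label{l-large}
For any $\nu_0,R>0$, there is an integer $T\ge1$ such that, if $\nu\ge\nu_0$ and $-R\le u'\le u\le R$ on $[0,T]\times I$, then $\|w(T)\|_{L^1}\le\frac12\|w(0)\|_{L^1}$.
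\end{lemma}

\begin{proof}
Let $k=(R+1)/\nu_0$ and $\varphi(x)=\cosh\frac{k\pi}2-\cosh k(x-\frac\pi2)$. Then $\varphi\ge0$, $\varphi|_{\p I}=0$, and $\nu\varphi''+R|\varphi'|\le-k$. By~\eqref{diff},
$$
\frac{\dd}{\dd t}\int_Iw\varphi\,\dd x=\int_Iw(\nu\varphi''+\bar u\varphi')\,\dd x\le-k\|w\|_{L^1}.
$$
Since $\|w\|_{L^1}$ does not increase, $kT\|w(T)\|_{L^1}\le\|w(0)\|_{L^1}\max\varphi$.
\end{proof}

\subsection{Recurrence}\label{s3.3}
Let $\Delta(t)=\sup_{u_0,u_0'}\|u(t)-u'(t)\|_{L^1}$. We claim that
\begin{equation}\label{L1}
\E\,\Delta(t)\le Ce^{-2\kappa t}\quad\text{for $t\ge\tfrac12$, $\nu>0$}.
\end{equation}
For $t\le1$, this follows from~\eqref{Linf}. Let~$u^\pm$ be the solutions equal to the constants~$\pm R_0$ at time~$1$. All solutions lie between them for $t\ge1$, so that $\Delta(t)\le W(t):=\|u^+(t)-u^-(t)\|_{L^1}$. The primitive~$\psi$ of $u^+-u^-$ is monotone, and therefore
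\begin{equation}\label{split}
W=\osc\psi=\osc_{[0,c)}\psi+\osc_{(c,\pi]}\psi.
\end{equation}
Put $R=2C_1$. Proposition~\ref{p-sq}, applied to $[0,c)$ and $(c,\pi]$, gives open sets~$\OO_-$ and~$\OO_+$ and a common~$\nu_0$. Lemma~\ref{l-large} then gives~$T$. Recall that the Wiener measure charges every non-empty open subset of~$\mathcal C_0$, as well as the sets $\{[\beta]_{s,t}\le1\}$. Fix an integer $k\ge1$ and condition on the past up to time~$k$.

Let $\nu\le\nu_0$. If $[\beta]_{k,k+1}\le1$, then $|u^\pm(k+1)|\le R$. By~\eqref{split}, the oscillation of~$\psi(k+1)$ on one of the two intervals is at most $\frac12W(k+1)$. The choice of that interval depends only on the past up to time~$k+1$. Hence, with a conditional probability bounded below, $\beta(k+1+\cdot)-\beta(k+1)$ belongs to the corresponding set~$\OO_\pm$. In that case~\eqref{sq} gives $W(k+2)\le\frac34W(k+1)$.

Let $\nu\ge\nu_0$. If $[\beta]_{k,k+T+1}\le1$, then $|u^\pm|\le R$ on $[k+1,k+T+1]$, and Lemma~\ref{l-large} gives $W(k+T+1)\le\frac12W(k+1)$.

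Since~$W$ does not increase, in both cases $\E\,W(k+T+1)\le q\,\E\,W(k)$, where $q<1$ does not depend on~$\nu$. As $W(1)=2\pi R_0$, this proves~\eqref{L1}. The second case does not use the crossing condition, which justifies the remark after Theorem~\ref{t1}.

\subsection{Regularisation}\label{s3.4}
Fix $t\ge1$ and put $R=2R_{t-1}$, $N=1+\nu^{-1}$, and $\Delta=\Delta(t-\frac12)$. We restart the decomposition $u=z+v$ at time $t-1$. On $[t-\frac12,t]$, the functions $u,u',z,\p_xz$ are bounded by~$R$, and so
\begin{equation}\label{L2}
\|w\|^2\le2R\Delta.
\end{equation}
On that interval, multiplication of the equations by $v$, $\p_x^2v$, $w$, and~$\p_x^2w$ gives
\begin{align*}
\p_t\|v\|^2+\nu\|v\|_V^2&\le CNR^4,&
\p_t\|v\|_V^2&\le CNR^2\bigl(R^2+\|v\|_V^2\bigr),\\
\p_t\|w\|^2+\nu\|w\|_V^2&\le NR^2\|w\|^2,&
\p_t\|w\|_V^2&\le CN\|\bar u\|_V^2\|w\|_V^2.
\end{align*}
By the left column, the time integrals of $\|v\|_V^2$ and~$\|w\|_V^2$ are at most $CN^2R^4$ and $CN^2R^3\Delta$, respectively. Now if $\dot y\le\phi$ and $y,\phi\ge0$, then $y(s)\le\int_{s-1/4}^s(4y+\phi)$. We apply this to the right column. It gives first $\|u\|_V^2+\|u'\|_V^2\le CN^3R^6$ on $[t-\frac14,t]$, and then
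\begin{equation}\label{H1}
\|w(t)\|_V^2\le CN^6R^9\Delta.
\end{equation}
Inequalities~\eqref{sync} follow from \eqref{L1}, \eqref{L2}, \eqref{H1}, and the Cauchy--Schwarz inequality.

In particular, $\|\PPPP_t^*\lambda-\PPPP_t^*\lambda'\|_{L(H)}^*\le Ce^{-\kappa t}$ for all $\lambda,\lambda'$. Taking $\lambda'=\PPPP_s^*\lambda$, we see that $\PPPP_t^*\lambda$ converges in the complete space~$\PP(H)$. The limit~$\mu_\nu$ does not depend on~$\lambda$ and is stationary by the Feller property. It is concentrated on~$V$ because $u(1)\in V$. Taking~$u_0'$ with law~$\mu_\nu$ in~\eqref{sync} yields~\eqref{mix}.

\subsection{Proof of Lemma~\ref{l-visc}}\label{s3.5}
The Bou\'e--Dupuis formula~\cite{BD} states that, for a bounded Borel functional~$\Psi$ on $C([0,T])$,
$$
-\log\mathbf E\,e^{-\Psi(B)}=\inf_\eta\mathbf E\Bigl\{\frac12\int_0^T\eta^2\,\dd t+\Psi\Bigl(B+\int_0^\cdot\eta\Bigr)\Bigr\},
$$
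where~$\eta$ runs over the square-integrable progressively measurable processes. Set $\gamma(t)=x+\sqrt{2\nu}\int_0^{T-t}\eta$ and $Y(t)=\sqrt{2\nu}\,B(T-t)$. We obtain $\Phi_\zeta^\nu g(x)=\inf_\eta\{\mathbf E\,\JJ(\gamma)+r(\eta)\}$, where
$$
r(\eta)=\mathbf E\bigl[g(\gamma(0)+Y(0))-g(\gamma(0))\bigr]+\int_0^T\mathbf E\bigl[G(\gamma+Y)-G(\gamma)\bigr]\dd t+\int_0^T\dot\zeta\cdot m\,\dd t
$$
and $m=\mathbf E[F(\gamma+Y)-F(\gamma)]$. The first two terms are $O(\sqrt\nu)$. We have $m(T)=0$, and It\^o's formula, applied to mollifications of~$F$, gives
$$
|\dot m|\le\operatorname{Lip}(e)\bigl(\nu+\mathbf E\,|Y\dot\gamma|\bigr).
$$
After integration by parts, the third term is at most $2M\int_0^T|\dot m|$ in absolute value. Hence $|r(\eta)|\le C\sqrt\nu\,(1+\mathbf E\int_0^T\dot\gamma^2)$ for $\nu\le1$. By~\eqref{action}, we have $\int_0^T\dot\gamma^2\le C+4(\JJ(\gamma)-\Phi_\zeta^0g(x))$, so that
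$$
|r(\eta)|\le C\sqrt\nu\,\bigl(1+\mathbf E\,\JJ(\gamma)-\Phi_\zeta^0g(x)\bigr).
$$
Since $\JJ(\gamma)\ge\Phi_\zeta^0g(x)$, the lower bound for $\Phi_\zeta^\nu g(x)$ follows once $C\sqrt\nu\le1$. For the upper bound, take the deterministic~$\eta$ for which~$\gamma$ minimises~$\JJ$. This completes the proof of the lemma and of Theorem~\ref{t1}. \qed

\section{Verification of the crossing condition}
\subsection{Kicks}\label{s4.1}
Formula~\eqref{action} makes sense for controls on~$[0,1]$ with finitely many jumps. A jump of size~$\xi$ at time $s\in[0,1]$, which we call a \emph{kick}, adds $\xi\cdot F(\gamma(s))$ to the action.

Suppose that $\zeta_k\to\zeta$ in~$L^2$ and at the points~$0$ and~$1$. Then the functionals~$A_{\zeta_k}$ are uniformly coercive and converge to~$A_\zeta$ uniformly on bounded subsets of~$H^1$. Moreover, $A_\zeta$ is continuous and weakly lower semicontinuous on~$H^1$. Hence any sequence of minimisers of~$A_{\zeta_k}$ has a subsequence converging uniformly to a minimiser of~$A_\zeta$. The same is true if one or both end-points are prescribed, with values that may depend on~$k$.

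Consequently, if all minimising paths for a control with kicks belong to a given open subset of~$C([0,1])$, then so do those for all controls in some ball of~$\mathcal C_0$.

\subsection{Proof of Proposition~\ref{p-ex}}
(i) The interior of the range of a passage contains no point of global extremum of~$f$. Distinct passages therefore do not overlap, and there are finitely many of them. Let~$\gamma_*$ be one that maximises $\|F\circ\gamma\|_{L^2}$. By the hypothesis and the Cauchy--Schwarz inequality, it is the only passage satisfying
\begin{equation}\label{select}
\int_0^1F(\gamma_*)\cdot F(\gamma)\,\dd t\ge\int_0^1|F(\gamma_*)|^2\,\dd t.
\end{equation}
The functional
$$
\frac12\int_0^1\dot\gamma^2\,\dd t-\e\int_0^1F(\gamma_*)\cdot F(\gamma)\,\dd t+N\bigl(f(\gamma(0))-f(\gamma(1))\bigr)
$$
is the action for a control with two kicks. As $N\to\infty$, its minimisers accumulate only at paths~$\gamma_\e$ that minimise the first two terms among the paths from the minimum set of~$f$ to its maximum set. Comparison with~$\gamma_*$ shows that~$\gamma_\e$ satisfies~\eqref{select}, and that every limit point of~$\gamma_\e$ as $\e\to0^+$ is a passage. That limit point must be~$\gamma_*$. Thus, for suitable~$\e$ and~$N$, all minimisers are as close to~$\gamma_*$ as we wish. By Section~\ref{s4.1} and, if necessary, time reversal, the crossing condition holds with $c=\gamma_*(\frac12)$. In the two particular cases of the statement, there is only one passage.

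\smallskip
(ii) If $c_1\ne0$, then~(i) applies. Let $c_1=0$, and let~$\Pi$ be the nearest-point projection of~$\bar I$ onto~$[a,b]$. The maps~$\Pi$ and $a+b-\Pi$ are $1$-Lipschitz and preserve~$F$. If~$\gamma$ is a minimiser, then so are $\Pi\gamma$ and $a+b-\Pi\gamma$. They cannot both end to the right of their starting points.

\smallskip
(iii) We regard~$F$ as an even trigonometric polynomial on~$\R$. If the greatest common divisor is $k\ge2$, then~$F$ has period $2\pi/k$. We can fold a minimiser onto $[0,\pi/k]$, reflect it about~$\pi/k$, and conclude as in~(ii).

Let the divisor be~$1$, and let $\gamma,\tilde\gamma$ be passages with $F\circ\gamma=F\circ\tilde\gamma$. Then $\tilde\gamma=\sigma\circ\gamma$ for an isometry~$\sigma$ of~$\R$, and $F\circ\sigma=F$ by analyticity. Comparing Fourier coefficients, we get $\sigma(x)=\pm x+2\pi l$ with $l\in\Z$. Such a map sends a non-degenerate subinterval of~$\bar I$ into~$\bar I$ only if it is the identity. Hence~(i) applies. \qed

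\section{Proof of Theorem~\ref{t2}}
In this section $h=0$, and~$T$ is a large integer. We write $A=A_\beta$ and $\Phi=\Phi_\beta^0$ for the objects on~$[0,T]$. Constants do not depend on~$T$.

\subsection{Reduction to the inviscid problem}
Let
$$
D_T=\sup\{\osc(\Phi g-\Phi0):\operatorname{Lip}(g)\le1\},
$$
and let~$u^\pm$ be the solutions with initial states~$\pm1$. The solutions issued from~$\p_xg$ and from~$0$ lie between them. Lemma~\ref{l-visc}, whose constants depend on the control only through its supremum, and approximation of~$\beta$ by smooth functions give
$$
D_T\le\liminf_{\nu\to0^+}\|u^+(T)-u^-(T)\|_{L^1}.
$$
The functional $\Theta(u)=\arctan\int_Iu\,\dd x$ is bounded and Lipschitz on~$H$. Since $u^+\ge u^-$, inequality~\eqref{Linf} implies that
$$
\|u^+(T)-u^-(T)\|_{L^1}\le(1+\pi^2R_{T-1}^2)\bigl(\Theta(u^+(T))-\Theta(u^-(T))\bigr).
$$
By the Cauchy--Schwarz inequality and Fatou's lemma,
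\begin{equation}\label{DT}
\E\sqrt{D_T}\le C\sqrt{\alpha_0(T)}.
\end{equation}

\subsection{Extremals}
The projection~$\Pi$ onto~$[a,b]$ preserves~$F$. It therefore does not increase the action, and it strictly decreases the action of a non-constant path that leaves~$[a,b]$. By an \emph{extremal} we mean a path with range in~$[a,b]$ that has the least action among the paths with the same end-points.

To vary an extremal, we extend $e|_{[a,b]}$ to~$\R$ by odd reflections at~$a$ and~$b$. The extension is~$C^{1,1}$, and folding onto~$[a,b]$ preserves the corresponding action. Thus variations need not respect the constraint. On a \emph{block} $[k,k+1]$, an extremal solves the Euler--Lagrange system
\begin{equation}\label{EL}
\dot\gamma=p+\tilde\beta\cdot e(\gamma),\qquad \dot p=-\tilde\beta\cdot e'(\gamma)\,\dot\gamma,\qquad\tilde\beta=\beta-\beta(k),
\end{equation}
and~$\dot\gamma$ is continuous on~$[0,T]$. Let $M_k=1+\max_{[k,k+1]}|\tilde\beta|$. Comparison with an affine path gives $\int_k^{k+1}\dot\gamma^2\le CM_k^2$, and then~\eqref{EL} gives $|\dot\gamma|\le CM_k^2$ on the block.

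If $(y,q)$ is the difference of the pairs $(\gamma,p)$ for two extremals, then
$$
|\dot y|+|\dot q|\le C(M_k^2+M_k|\dot\gamma|)(|y|+|q|).
$$
By Gronwall's inequality, the quantity $d=|y|+|\dot y|$ satisfies
\begin{equation}\label{gron}
d(t)\le\exp(CM_k^2)\,d(s)\quad\text{for $s,t\in[k,k+1]$}.
\end{equation}
This remains true if one of the two paths is the constant~$a$ or~$b$, since these also solve~\eqref{EL}.

For an extremal~$\gamma$ and $\chi(t)=\max\{1-t,0\}$, we have
\begin{equation}\label{var}
|A(\gamma+s\chi)-A(\gamma)+s\dot\gamma(0)|\le CM_0^2s^2\quad\text{for $|s|\le1$}.
\end{equation}
Suppose that no change of~$\gamma$ on~$[0,1)$ lowers the action by more than $\e\le1$. Taking $s=\pm\sqrt\e$, we get
\begin{equation}\label{end}
|\dot\gamma(0)|\le CM_0^2\sqrt\e.
\end{equation}
The analogous bound holds at time~$T$, with~$M_{T-1}$ in place of~$M_0$.

Fix a non-constant component~$f$ of~$F$ and, by Sard's theorem, a regular value $\ell\in(\min f,\max f)$. Choose $\delta\in(0,1)$ such that the $\delta$-neighbourhood of~$f^{-1}(\ell)$ lies in~$(a,b)$ and $|f'|\ge\delta$ there. Consider the action with four kicks
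$$
\frac12\int_0^1\dot\gamma^2\,\dd t+N\bigl(f(\gamma(0))+f(\gamma(\tfrac13))-f(\gamma(\tfrac23))-f(\gamma(1))\bigr),
$$
where~$N$ is large. Comparison with piecewise affine paths shows that any minimising path, with prescribed or free end-points, satisfies $f(\gamma(\frac13))<\ell<f(\gamma(\frac23))$. It also satisfies $f(\gamma(0))<\ell$ if the initial point is free, and $f(\gamma(1))>\ell$ if the final point is free. By Section~\ref{s4.1}, these properties hold for all controls in a ball $\UU\subset\mathcal C_0$.

Call a block \emph{good} if $\beta(k+\cdot)-\beta(k)\in\UU$. Blocks are good independently, with a probability $p_0>0$. Every extremal meets~$f^{-1}(\ell)$ during each good block. Put $l=\lceil K_1\log T\rceil$, and let~$\Omega_T$ be the event that
\begin{itemize}
\item the first and the last blocks are good;
\item any $l$ consecutive blocks include a good one;
\item the sum of~$M_k^2$ over any $l+1$ consecutive blocks is at most $K_2\log T$.
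\end{itemize}
The variables~$M_k^2$ are i.i.d.\ and have an exponential moment. Choosing~$K_1$ and then~$K_2$ large, we get $\IP(\Omega_T)\ge p_0^2/2$ for large~$T$.

On~$\Omega_T$, extremals have speed at most~$T$, and $\sum_kM_k^2\le CT$. By~\eqref{gron}, there is~$K_3$ such that
\begin{equation}\label{poly}
d(t)\le T^{K_3}d(s)\quad\text{if $s,t$ lie in the union of $l+1$ consecutive blocks}.
\end{equation}
Furthermore, any minimiser~$X$ of~$A$ satisfies $f(X(0))<\ell<f(X(T))$. It is thus non-constant and hence an extremal, and~\eqref{end} gives $\dot X(0)=\dot X(T)=0$.

\subsection{The exponential lower bound}
Assume that~$\Omega_T$ occurs and $D_T\le1$, and let~$X$ be a minimiser. It meets~$f^{-1}(\ell)$ during the first block, and~$M_0$ is bounded by a constant. Comparing~$X$ with the constants~$a$ and~$b$ by~\eqref{gron}, we find that $\dist(X(0),\{a,b\})\ge c_0$, where $c_0\in(0,1)$ is deterministic.

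Take $g=\Pi$, and let~$\gamma$ realise $\Phi g(X(T))$. After projection, $\gamma$ is an extremal. Since~$\Phi0$ is minimal at~$X(T)$, we have $\Phi g(X(T))\le\min\Phi g+D_T$. By~\eqref{end} at time~$T$, the pair $\gamma,X$ satisfies $d(T)\le CM_{T-1}^2\sqrt{D_T}$. Hence $d(0)\le e^{CT}\sqrt{D_T}$ by~\eqref{gron}.

On the other hand, $d(0)\ge c_0$. Indeed, otherwise $\gamma(0)\in(a,b)$, and~\eqref{var} and the minimality of~$\gamma$ give $\dot\gamma(0)=g'(\gamma(0))=1$, whereas $\dot X(0)=0$. We conclude that $D_T\ge e^{-CT}$ on~$\Omega_T$. Assertion~(a) follows from~\eqref{DT} and the monotonicity of~$\alpha_0$.

\subsection{The polynomial lower bound}
We need a quantitative version of the concavity argument used in~\cite{IK} to prove uniqueness of minimisers.

\begin{lemma}\label{l-conc}
Let $\Lambda\subset[0,T]$ be an interval of length $\tau\le1$, and let $\e\ge0$. Denote by $\omega(\Lambda,\e)$ the diameter of the set of averages $\bar f(\gamma)=\tau^{-1}\int_\Lambda f(\gamma)\,\dd t$ over all paths with $A(\gamma)\le\min A+\e$. Then $\E\,\omega(\Lambda,\e)\le C\sqrt{\e/\tau}$.
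\end{lemma}

\begin{proof}
Let $f=F_j$, and let~$\xi$ be the increment of~$\beta_j$ over~$\Lambda$. We condition on the Brownian bridge of~$\beta_j$ over~$\Lambda$, on its increments outside~$\Lambda$, and on the other components of~$\beta$. Then~$\xi$ is still Gaussian with variance~$\tau$, and $A(\gamma)=\tilde A(\gamma)+\xi\bar f(\gamma)$ with~$\tilde A$ fixed. The function $m(\xi)=\min A$ is concave, and $|m'|\le\max|f|$. A path as in the lemma satisfies $m(\xi\pm s)\le m(\xi)+\e\pm s\bar f(\gamma)$ for $s>0$. Hence
$$
s\,\omega(\Lambda,\e)\le2m(\xi)-m(\xi+s)-m(\xi-s)+2\e.
$$
The second difference on the right is non-negative, and its integral over $\xi\in\R$ is at most $2s^2\max|f|$. Thus $\E\,\omega\le Cs\tau^{-1/2}+2\e/s$. Take $s=\sqrt\e$, or let $s\to0$ if $\e=0$.
\end{proof}

Suppose that the bound in~(b) holds for no~$K$. We shall deduce the crossing condition. As~$\alpha_0$ is monotone, there is a sequence of integers $T\to\infty$ along which $\e:=\sqrt{\alpha_0(T)}>0$ decays faster than any power of~$T$. By~\eqref{DT}, we have $\IP\{D_T>\e\}\le C\sqrt\e$. Divide~$[0,T]$ into cells of length $\tau=1/\lceil\e^{-1/8}\rceil$. By Lemma~\ref{l-conc}, the probability that $\omega(\Lambda,\e)>\tau$ for some cell is at most $CT\tau^{-5/2}\sqrt\e$, which tends to zero. Also, almost surely, $\omega(\Lambda,0)=0$ for all intervals with rational ends.

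We can therefore fix a large~$T$ and a sample of~$\beta$ in~$\Omega_T$ with three properties: $D_T\le\e$; $\omega(\Lambda,\e)\le\tau$ for every cell; and $f(X)\equiv f(Y)$ for any two minimisers $X,Y$. Let us show that any two minimisers $X,Y$ coincide.

Take $g(x)=|x-X(0)|$, and let~$\gamma$ be an extremal that realises $\Phi g(Y(T))$. Since $\Phi g(X(T))=\Phi0(X(T))=\Phi0(Y(T))=\min A$, the definition of~$D_T$ gives
$$
|\gamma(0)-X(0)|+A(\gamma)\le\min A+\e.
$$
Let~$d$ refer to the pair $\gamma,X$, and put $r=\e^{1/9}$. By~\eqref{end}, we have $d(0)\le r$. The bounds on the cell averages and on the speeds imply that
\begin{equation}\label{fclose}
|f(\gamma(t))-f(X(t))|\le CT\tau\quad\text{for $0\le t\le T$}.
\end{equation}

We claim that if $d\le T^{K_3}r$ on a good block, then $d\le r$ at some point of it. Indeed, $X$ visits a point $x_*\in f^{-1}(\ell)$ during the block, so $|X-x_*|\le\delta/2$ on a subinterval of length $\delta/2T$. There we also have $|\gamma-x_*|<\delta$, and~\eqref{fclose} gives $|\gamma-X|\le CT\tau/\delta$. By the mean value theorem, $d\le CT^2\tau\le r$ at some point of the subinterval.

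Using~\eqref{poly} and the claim in turn, we pass from each good block to the next and obtain $d\le T^{K_3}r$ on all of them. The last block is good, so
$$
|Y(T)-X(T)|=|\gamma(T)-X(T)|\le T^{K_3}r.
$$
Since $\dot X(T)=\dot Y(T)=0$, inequality~\eqref{poly} gives $|X-Y|\le T^{2K_3}r<\delta/2$ on the last block. On a subinterval of it, both paths lie in the $\delta$-neighbourhood of one point of~$f^{-1}(\ell)$, where~$f$ is injective. As $f(X)\equiv f(Y)$, they coincide on that subinterval, and hence everywhere by~\eqref{gron}.

Thus~$A$ has a unique minimiser~$X$, and $X(0)\ne X(T)$. After scaling to~$[0,1]$ and, if necessary, reversing time, we obtain the crossing condition. \qed

\section{Proof of Theorem~\ref{t3}}
On the circle, paths take values in~$\T$, and the primitives of functions of zero mean are periodic. Lemma~\ref{l-visc} and Proposition~\ref{p-sq} hold with the same proofs, with~$J$ an open arc and with reduction modulo~$2\pi$ in place of folding. The $L^1$ distance between solutions is still non-increasing. It remains to replace the arguments that used the boundary or the order.

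\subsection{Dissipation}
We derive~\eqref{Linf} from Kruzhkov's maximum principle, as in~\cite{Bor13}. By continuity, we may assume that the control~$\zeta$ and~$u_0$ are smooth. Write $u=z+v$ with $z=th+(\zeta(t)-\zeta(0))\cdot e$, and let $K\ge1$ bound $\|z(t)\|_{C^3}$ on~$[0,1]$. Then $\p_tv+u\p_xu=\nu\p_x^2u$. Let~$N$ be the maximum of~$t\p_xv$ on $[0,1]\times\T$. Since~$v$ has zero mean, $t|u|\le2\pi N+K$. If $N>0$, we differentiate the equation in~$x$ and obtain, at a point of maximum,
$$
(N+t\p_xz)^2\le N+t^2(\nu\p_x^3z-u\p_x^2z)\le N+K+K(2\pi N+K).
$$
Hence $N\le CK$, which gives~\eqref{Linf} for $\nu\le1$.

\subsection{Squeezing and recurrence}
Let~$\hat u$ be the solution equal to $2R_0\operatorname{sign}(\sin x)$ at time~$1$. It suffices to compare an arbitrary solution~$u$ with~$\hat u$. The difference $w=\hat u-u$ changes sign exactly twice at time~$1$. By Sturm's theorem (see~\cite{Ang}), the number of sign changes of a solution of a linear parabolic equation on~$\T$ with smooth coefficients does not increase. Hence a primitive~$\psi$ of~$w$ satisfies
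\begin{equation}\label{sturm}
\|w(t)\|_{L^1}=2\osc\psi(t)\quad\text{for $t\ge1$}.
\end{equation}
To be precise, we first obtain~\eqref{sturm} for smooth approximations of $\beta$, $u(1)$, and~$w(1)$, the last with zero mean and two sign changes, and then pass to the limit.

Since~$F$ is injective, $F(\T)$ is not contained in a line. By Straszewicz's theorem, a compact convex set in~$\R^n$ is the closed convex hull of its exposed points, so the convex hull of~$F(\T)$ has at least three of them. We thus find distinct points $x_1,x_2,x_3\in\T$ and vectors~$\xi_i$ such that~$x_i$ is the only point of minimum of $\xi_i\cdot F$. For the kick~$\xi_i$ at time~$0$, the only minimiser is the constant~$x_i$. By Section~\ref{s4.1}, disjoint open arcs $J_i\ni x_i$ are all accessible; this is the separation property of~\cite{BK}.

In view of~\eqref{sturm}, at any time one of these arcs satisfies $\osc_{J_i}\psi\le\frac23\osc\psi$. For $\nu\le\nu_0$, Proposition~\ref{p-sq} then multiplies $\osc\psi$ by at most~$\frac56$.

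For $\nu_0\le\nu\le1$, we normalise~$\psi$ so that $\p_t\psi+\frac12(u+\hat u)\p_x\psi=\nu\p_x^2\psi$. If the drift is bounded by~$R$ on $[s,s+1]$, Harnack's inequality~\cite{KS} states that non-negative solutions~$\phi$ of this equation satisfy $\max\phi(s+\frac12)\le C\min\phi(s+1)$, with $C=C(\nu_0,R)$. Applying it to $\psi-\min\psi(s)$ and $\max\psi(s)-\psi$ and adding, we get $\osc\psi(s+1)\le(1-C^{-1})\osc\psi(s)$.

The argument of Section~\ref{s3.3} now gives $\E\,\|w(t)\|_{L^1}\le Ce^{-\kappa t}$, uniformly in~$u_0$ and $\nu\in(0,1]$. The $L^p$ bound for $u-u'$ follows from~\eqref{Linf} and H\"older's inequality. The assertion about the stationary measure follows as in Section~\ref{s3.4}. \qed

\end{document}
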